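\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sys}{sys}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic points in polynomial time for each genus]{Periodic Points of Translation Surfaces\\ in Polynomial Time for Each Genus}
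\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A translation surface that does not cover a torus has finitely many periodic points. Chowdhury, Everett, Freedman and Lee showed how to compute them on Veech surfaces, using generators of the Veech group. We give one algorithm that computes them on every such surface with algebraic coordinates, Veech or not, and that runs in polynomial time in each genus, with an exponent independent of the genus. It rests on a finite list of linear formulas for the periodic points, which can be computed from the genus alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a translation surface of genus $g\ge2$, and let $\Sigma$ be the set of zeros of $\omega$. Following Apisa and Wright \cite{AW}, we call $p\in X$ \emph{periodic} if $p\in\Sigma$, or if marking $p$ does not raise the dimension of the $\GL^+(2,\RR)$-orbit closure. On a Veech surface these are the points with finite orbit under the affine group.

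The set of periodic points is finite exactly when $(X,\omega)$ is not a branched cover of a torus. Gutkin, Hubert and Schmidt \cite{GHS} and M\"oller \cite{Mol} proved this for Veech surfaces, and Eskin, Filip and Wright \cite{EFW} proved it in general (see \cite{AW}). The points have been identified in several families, including Veech surfaces of genus two \cite{Mol}, strata \cite{Api,AW}, regular polygons \cite{ASZ} and Prym eigenforms in minimal strata \cite{Fre}. Chowdhury, Everett, Freedman and Lee \cite{CEFL} gave an algorithm that finds them on any Veech surface that is not square-tiled.

That algorithm needs the lattice property, and its last step uses a generating set of the Veech group. This makes it exponentially slow already in genus two. An L-shaped surface of discriminant $D$ can be written with $O(\log D)$ bits, while its Veech group has covolume of order $D^{3/2}$ \cite{Bai}, and so needs at least of the order of $D^{3/2}$ generators. We remove both restrictions.

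Our input is a triangulation of $(X,\omega)$ by saddle connections, whose edge vectors have coordinates in a real number field $\QQ(\theta)$. The number $\theta$ is given by its minimal polynomial and an isolating interval, and the coordinates are given as polynomials in $\theta$. The \emph{size} of the input is the length of these data in binary.

\begin{theorem}\label{thm:main}
There is an algorithm that takes any translation surface with algebraic coordinates that is not a torus cover, and returns the positions of its periodic points in the given triangles. On an input of genus $g$ and size $N$ it uses at most $C(g)N^c$ bit operations, where $c$ is an absolute constant and $C$ is a computable function.
\end{theorem}

Most of the work does not depend on the surface. A \emph{formula} consists of a combinatorial triangulation $\tau$ with $E$ numbered and oriented edges, a triangle $\Delta$ of $\tau$ with a chosen corner, a semialgebraic set $D\subset\CC^E$, and a linear form $\ell$ in $E$ variables with real algebraic coefficients. It \emph{applies} to a triangulated surface of type $\tau$ whose vector $x$ of edge holonomies lies in $D$. It then designates the point of $\Delta$ at position $\ell(x)$ from the chosen corner.

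\begin{theorem}\label{thm:table}
There is an algorithm that takes $g\ge2$ and returns a finite list of formulas with the following property. Let $(X,\omega)$ be any translation surface of genus $g$ that is not a torus cover, equipped with a Delaunay triangulation. Then its periodic points outside $\Sigma$ are exactly the points designated by the formulas in the list that apply to it.
\end{theorem}

The coordinates need not be algebraic in Theorem~\ref{thm:table}. To build the list, we descend through orbit closures of surfaces with one marked point. Suppose that the marked point moves freely in an orbit closure $\cN$. Periodic points in $\cN$ satisfy semialgebraic constraints that come from Hodge theory (Lemma~\ref{lem:constraint}), and these constraints confine them to finitely many smaller orbit closures (Lemma~\ref{lem:proper}). Orbit closures can be enumerated (Proposition~\ref{prop:cells}), so the difficulty is to know when all the necessary ones have been found. We give a decidable test for this, based on the instability of orbit closures (Proposition~\ref{prop:descent}). To use the list, we find a Delaunay triangulation of some surface in the orbit of the input in polynomial time (Proposition~\ref{prop:reduce}).

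That finitely many orbit closures account for all these periodic points can be deduced, ineffectively, from \cite[Theorem 1.5]{EFW}. The closest effective result is due to Baldi and Urbanik \cite{BU}, who compute the maximal atypical orbit closures of a stratum as algebraic varieties, by differential algebra. Proposition~\ref{prop:descent} is a counterpart in flat coordinates, and its proof does not use theirs. The idea of trapping special orbits in a closed invariant set defined by Hodge theory is due to Matheus and Wright \cite{MaW}, and Lemma~\ref{lem:escape} follows the isolation argument of \cite{EMM}. Exploring Delaunay cells goes back to Veech and Bowman \cite{Bow} for closed orbits, and the software \texttt{veerer} \cite{Vee} does something similar for linear subvarieties. Dubois \cite{Dub} computes Delaunay triangulations of polyhedral surfaces with polynomially many operations on real numbers; we argue separately because we count bit operations.

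We do not obtain an explicit bound for $C(g)$, and we have not implemented the algorithm. We do not know whether the running time can be made polynomial in the genus as well.

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:algo} proves the two theorems, assuming two propositions on Delaunay triangulations. These are proved independently in Section~\ref{sec:delaunay}.

\section{Background}\label{sec:background}

Fix $g$, and put $G=\GL^+(2,\RR)$. The semialgebraic sets that we compute with are defined over the real algebraic numbers. First-order statements about them are decidable, and their projections and connected components are computable \cite{BPR}.

\subsection{Marked surfaces and orbit closures}

Let $\cH$ be the disjoint union of the strata of triples $Y=(X,\omega,p)$ of genus $g$ with $p\notin\Sigma$. Let $\cP\subset\cH$ be the set of triples for which $p$ is periodic and $(X,\omega)$ is not a torus cover.

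Period coordinates near $Y$ take values in $H\otimes\CC$, where $H=H^1(X,\Sigma\cup\{p\};\RR)$. Let $\Omega$ be the intersection form, pulled back to $H$, and let $R$ be its kernel. Let $W$ be the span of $\Re\omega$ and $\Im\omega$, so that $H=W\oplus W^\perp$. Let $e\in R$ be the rational class that vanishes on $H_1(X,\Sigma)$ and equals $1$ on paths from $\Sigma$ to $p$. Deforming in the direction $e$ moves $p$ and nothing else. We identify the spaces $H$ at $Y$ and at $AY$, for $A\in G$, by the affine map between the surfaces. This preserves $\Omega$, $R$, $W$ and $e$. We also fix a Euclidean norm $\|\cdot\|_Y$ on $H$ that varies continuously with $Y$.

The following results are usually stated without marked points. They carry over to $\cH$ on passing to covers branched over $\Sigma\cup\{p\}$; compare \cite{AW}.

\begin{theorem}\label{thm:known}
Let $\cN\subset\cH$ be a $G$-orbit closure.
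\begin{enumerate}
\item \textup{\cite{EM,EMM,Fil2}} The set $\cN$ is an algebraic variety and the image of a proper immersion of a connected orbifold. Near each point it is a finite union of subspaces $T\otimes\CC$ with $W\subset T\subset H$; we call these $T$ its \emph{branches}. Every closed invariant subset of $\cH$ is a finite union of orbit closures.
\item \textup{\cite{Wri,Fil1}} A branch $T$ is defined over a totally real number field. On each Galois conjugate $T^\sigma$, including $T$, the form $\Omega$ has kernel $T^\sigma\cap R$. Distinct conjugates are $\Omega$-orthogonal.
\item \textup{\cite{Fil1,Fil2}} If the absolute class of a real harmonic $1$-form $a$ lies in the image of $T^\sigma$, then the relative classes of $a$ and $*a$ lie in $T^\sigma$.
\item \textup{\cite[Theorem 1.2]{EFW}} The algebraic hull of $T^\sigma$ consists of all automorphisms that preserve $\Omega$, fix $T^\sigma\cap R$ pointwise and, when $T^\sigma=T$, preserve $W$. In particular, every measurable $G$-invariant line subbundle of a tensor construction on $T^\sigma$ is preserved by this group at almost every point of $\cN$.
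\end{enumerate}
\end{theorem}

Either all branches of $\cN$ contain $e$ or none does. In the first case we call $\cN$ \emph{free}. The point $p$ is periodic exactly when the orbit closure of $(X,\omega,p)$ is not free \cite[\S2]{AW}. If $\cN'\subset\cN$, each branch of $\cN'$ lies in a branch of $\cN$. Hence, if $\cN$ is not free, the marked point is periodic on \emph{every} member of $\cN$.

\subsection{Recurrence and hyperbolicity}

Write $\sys(Y)$ for the length of the shortest saddle connection, with $p$ counted as a singularity. Put
\[
g_t=\begin{pmatrix}\exp t&0\\0&\exp(-t)\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]

\begin{lemma}[Minsky--Weiss]\label{lem:MW}
There is a rational $\kappa\in(0,1)$, computable from $g$, with the following property. For each $Y$ of area one, with or without a marked point, and each $t\ge0$, the inequality
\[
\sys(g_tu_sY)\ge\kappa\min(1,\exp(t)\sys(Y))
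\]
holds for all $s\in[0,1]$ outside a set of measure at most $1/10$.
\end{lemma}

\begin{proof}
The surfaces $g_tu_sY$ form a horocycle segment, and every saddle connection has length at least $\exp(t)\sys(Y)/3$ at one of its ends. By \cite[Theorem 6.3]{MiW}, if every saddle connection reaches length $\rho\le\rho_0$ on such a segment, then the proportion of the segment with systole below $\eta$ is at most $C_0(\eta/\rho)^\alpha$. The proof there gives $\rho_0$, $C_0$ and $\alpha$ effectively in terms of the topology.
\end{proof}

We also use the hyperbolicity of $g_t$ on compact sets, in the form given in \cite[\S4]{AG} on the basis of Forni's estimate \cite{For}.

\begin{lemma}\label{lem:hyp}
For each compact $K'\subset\cH$ and each $\Lambda>1$ there is $t_1$ with the following property. If the segment from $y$ to $g_ty$ begins and ends in $K'$ and spends time at least $t_1$ there, then $\exp(t)\|v\|_{g_ty}\ge\Lambda\|v\|_y$ for all $v\in W^\perp$.
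\end{lemma}

If $T\supset W$, then $H/T$ is a quotient of $W^\perp$. So the same inequality holds on $H/T$, up to a factor that depends only on $K'$.

\subsection{Delaunay presentations}

A triangulation of $(X,\omega)$ with vertex set $\Sigma$ is \emph{Delaunay} if each triangle is inscribed in an immersed disc with no zero in its interior. Equivalently, the two angles opposite each edge sum to at most $\pi$. We recall some facts from \cite{MS,BS}. Flipping edges that violate this inequality leads to a Delaunay triangulation, without repetitions and without increasing the largest circumradius. Two Delaunay triangulations are joined by flips through Delaunay triangulations, and each contains the shortest saddle connections of $(X,\omega)$. If $(X,\omega)$ has area one and systole at least $\delta$, then every point is within a computable distance $\rho(\delta)\ge1$ of $\Sigma$, so Delaunay edges have length at most $2\rho(\delta)$.

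\begin{definition}
A \emph{presentation} $P$ of $Y=(X,\omega,p)$ consists of a triangulation $\tau$ with vertex set $\Sigma$ and numbered, oriented edges, a triangle $\Delta$ with a chosen corner, and a position of $p$ in $\Delta$ or in a neighboring triangle unfolded along a side of $\Delta$. It is \emph{Delaunay} if $\tau$ is Delaunay and $p$ is positioned in $\Delta$. Its \emph{type} is the combinatorial type of $\tau$, $\Delta$ and the corner. Its \emph{coordinates} are $(x,z)\in\CC^E\times\CC$, where $x$ lists the edge vectors and $z$ is the vector from the corner to $p$.
\end{definition}

There are finitely many types. A presentation embeds $H$ in $\RR^{E+1}$, and we write $\|\cdot\|_P$ for the resulting norm. A \emph{move} flips at most one edge and chooses the other data afresh. It acts on coordinates by one of finitely many integer matrices, each on a computable semialgebraic domain. An \emph{$L$-chain} applies a matrix in $\SL(2,\RR)$ of norm at most $L$, followed by at most $L$ moves. By the facts above, when $P$ ranges over a compact set of presentations and $A$ over a compact subset of $\SL(2,\RR)$, there is one $L$ such that every Delaunay presentation of $AY$ is reached from $P$ by an $L$-chain.

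Consider all pairs $(Y,V)$ with $V$ a subspace such that $W\subset V\subset H$. Take as neighborhoods of $(Y,V)$ the sets of pairs $(Y+\xi,V)$ with $\xi\in V\otimes\CC$ small. The connected components of this space are called \emph{leaves}. For a type and a subspace $V\subset\RR^{E+1}$ of cocycles, the Delaunay presentations with coordinates in $V\otimes\CC$ form a semialgebraic set, whose connected components we call \emph{cells}. A cell remembers its subspace $V$, and so lies in a single leaf.

The branches of an orbit closure form one leaf. Proposition~\ref{prop:cells} shows that this leaf has finitely many cells. An orbit closure is always given to or by an algorithm as this list of cells.

\section{Algorithm for tabulating periodic points}\label{sec:algo}

We first derive constraints on periodic points, and show that they cut out finitely many orbit closures. We then show how to certify a list of orbit closures that contains the periodic points, and assemble the algorithm.

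\subsection{Constraints from harmonic forms}

Put $\varepsilon=\kappa/2$. Let $\cK$ be the set of Delaunay presentations of area one in which every edge has length at least $\varepsilon$ and $z$ is at distance at least $\varepsilon$ from the corners of $\Delta$. It is compact and semialgebraic. It contains all Delaunay presentations of surfaces of area one and systole greater than $\varepsilon$; we call such surfaces \emph{thick}. By Lemma~\ref{lem:MW}, every orbit contains a thick surface.

\begin{lemma}\label{lem:B}
One can compute an integer $B$ such that $\|a\|_P\le B$ for every $P\in\cK$ and every real harmonic form $a$ with $\int a\wedge *a=1$.
\end{lemma}

\begin{proof}
Each coordinate of $a$ is its integral over a segment of length at most $2\rho(\varepsilon)$. Cut the segment into pieces of length at most $\varepsilon/8$. If a piece starts within $\varepsilon/4$ of a zero, it stays within $3\varepsilon/8$ of it, and the ball of radius $\varepsilon/2$ about the zero is an embedded conformal disc. Otherwise it starts at the center of an embedded Euclidean disc of radius $\varepsilon/4$. In both cases the piece lies in an explicit compact part of a conformal disc on which $a$ has $L^2$ norm at most one. The mean value inequality bounds its integral explicitly.
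\end{proof}

\begin{definition}
A subspace $U\subset H$ is \emph{bounded at $P$} if it is spanned by $U\cap R$ together with vectors $a_1,b_1,\dots,a_r,b_r$, where $r\ge1$, such that
\[
\Omega(a_i,b_j)=\delta_{ij},\qquad \Omega(a_i,a_j)=\Omega(b_i,b_j)=0,\qquad \|a_i\|_P,\ \|b_i\|_P\le B.
\]
If $T$ is a branch of an orbit closure at $Y$, a \emph{test subspace} for $(Y,T)$ is a proper subspace of one of the spaces $T^\sigma\cap W^\perp$.
\end{definition}

Being bounded is a closed semialgebraic condition on $(P,U)$. The test subspaces form a finite union of Grassmannians, which is compact.

\begin{lemma}\label{lem:constraint}
Let $\cN$ be a free orbit closure and let $Y\in\cN\cap\cP$. There are a branch $T$ of $\cN$ at $Y$ and a test subspace for $(Y,T)$ that is bounded at every presentation in $\cK$ of every surface $AY$, $A\in G$.
\end{lemma}

\begin{proof}
Let $S$ be a branch at $Y$ of the orbit closure of $Y$, and choose a branch $T\supset S$ of $\cN$. If $S$ were rational and contained in $W+R$, the absolute periods of $\omega$ would form a lattice, and $(X,\omega)$ would cover a torus. By Theorem~\ref{thm:known}(2), there is therefore a conjugate for which $U=S^\sigma\cap W^\perp$ is not contained in $R$. The class $e$ is rational and lies in $T$ but not in $S$. So it lies in $T^\sigma\cap W^\perp$ but not in $U$, and $U$ is a test subspace.

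On any surface $AY$, Theorem~\ref{thm:known}(3) shows that $U$ is the direct sum of $U\cap R$ and a nonzero $*$-invariant space of harmonic forms. Take an $L^2$-orthonormal basis $a_1,*a_1,\dots,a_r,*a_r$ of that space and apply Lemma~\ref{lem:B}.
\end{proof}

\subsection{From constraints to orbit closures}

For an orbit closure $\cN$, let $Z(\cN)$ be the set of pairs $(Y,T)$ in its leaf that have a test subspace $U$ with this property: every thick surface $AY$ has a Delaunay presentation at which $U$ is bounded.

\begin{lemma}\label{lem:proper}
The image of $Z(\cN)$ in $\cH$ is a finite union of orbit closures of dimension less than $\dim\cN$.
\end{lemma}

\begin{proof}
The set $Z(\cN)$ is invariant. It is also closed. Indeed, test subspaces have convergent subsequences, thickness is open among surfaces of area one, Delaunay presentations of a convergent sequence of surfaces subconverge to one of the limit, and boundedness is closed. Its image is closed because the leaf is properly immersed. By Theorem~\ref{thm:known}(1), it suffices to show that $Z(\cN)$ has measure zero.

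Fix $\sigma$ and $k$. For $v\in\bigwedge^kT^\sigma$ put
\[
n_Y(v)=\sup\{\|v\|_{AY}: A\in G,\ AY\text{ thick}\},
\]
and let $\mathcal B_Y$ be the subspace on which $n_Y$ is finite. These subspaces form a measurable invariant subbundle, of almost everywhere constant rank by ergodicity, and $n_Y$ is an invariant norm on it. If the rank is positive, the John ellipsoid of $n_Y$ gives an invariant positive definite element of $\operatorname{Sym}^2\mathcal B_Y$. By Theorem~\ref{thm:known}(4), for almost every $Y$ the algebraic hull preserves $\mathcal B_Y$ and acts on it by similarities. Its unipotent elements therefore act trivially on $\mathcal B_Y$. The last statement also holds if the rank is zero. Fix $Y$ for which it holds for all $\sigma$ and $k$.

Suppose that a test subspace $U\subset T^\sigma\cap W^\perp$ witnesses $(Y,T)\in Z(\cN)$. Let $v_R$ generate the top exterior power of $U\cap R$. The vector
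\[
v=v_R\wedge a_1\wedge b_1\wedge\dots\wedge a_r\wedge b_r
\]
does not depend on the choice of the symplectic basis $a_i,b_i$ of $U$ modulo $R$. A fixed class in $R$ has bounded coordinates in all presentations, as these are differences of values of a fixed function on $\Sigma\cup\{p\}$. Hence $v\in\mathcal B_Y$, and $U$ is preserved by the unipotent elements of the hull.

These include $u\mapsto u+\Omega(u,a)a$ for every $a\in T^\sigma\cap W^\perp$. Taking $u=a_1$, we see that $U$ contains every such $a$ with $\Omega(a_1,a)\ne0$. These vectors span $T^\sigma\cap W^\perp$, which contradicts the properness of $U$.
\end{proof}

\subsection{Escaping from orbit closures}

A computation can impose only finitely many of the constraints that define $Z(\cN)$, and these confine periodic points only to a neighborhood of $Z(\cN)$. The next lemma deals with that neighborhood.

Let $\cY$ be a finite union of orbit closures. For $P\in\cK$ let $d(P)$ be the infimum of $1$ and the numbers $\|\xi\|_P$, over all $\xi\in H\otimes\CC$ such that $P+\xi$ presents a point of $\cY$. It vanishes exactly when $P$ presents a point of $\cY$.

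\begin{lemma}\label{lem:escape}
There are $\delta>0$ and $L$ such that every $P\in\cK$ with $d(P)<\delta$ has an $L$-chain to some $P'\in\cK$ with $d(P')\ge2d(P)$.
\end{lemma}

\begin{proof}
Implied constants depend only on $g$ and $\cY$. We will choose $\Lambda$, $t$, $\delta$ and $L$ in that order. Let $P$ present $Y$. We may assume that $d(P)>0$.

By compactness, $Y$ lies at a definite distance from the boundary of a convex period chart in which $\cY$ is a union of at most $m$ subspaces $T\otimes\CC$, with $m\ge1$ independent of $P$. For each of them let $\xi_T$ be the image of $[\omega]$ in $(H/T)\otimes\CC$. Then $\|\xi_T\|\gg d(P)$. The inequality
\begin{equation}\label{eq:real}
\|\Re\xi_T+s\Im\xi_T\|\ge\|\xi_T\|/(20m)
\end{equation}
cannot fail at two values $s\in[0,1]$ that are at least $1/(4m)$ apart, as one sees by solving for $\Re\xi_T$ and $\Im\xi_T$. So it holds for all $T$ outside a set of $s$ of measure at most $1/4$.

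By Lemma~\ref{lem:MW} there is $t_0$, independent of $P$, such that for each $t'\ge t_0$ the surface $g_{t'}u_sY$ is thick for all $s$ outside a set of measure $1/10$. Let $t>t_0$. By Markov's inequality, outside a set of $s$ of measure at most $3/10$, it is thick for $t'=t$ and for at least half of the times $t'\in[t_0,t]$. Choose $s$ with these properties and \eqref{eq:real}. Let $P'\in\cK$ be a Delaunay presentation of $Y'=g_tu_sY$.

Suppose that $d(P')<2d(P)$. Then $\cY$ has a point $y'$ within $O(d(P))$ of $Y'$. If $\delta$ is small in terms of $t$, the point $y=(g_tu_s)^{-1}y'$ lies in our chart, on one of the subspaces $T\otimes\CC$, and the segment from $u_sy$ to $y'$ closely follows the segment from $u_sY$ to $Y'$. It thus begins, ends and spends time at least $(t-t_0)/2$ in a fixed compact set. Put $v=\Re\xi_T+s\Im\xi_T\in H/T$. If $t$ is large in terms of $\Lambda$, Lemma~\ref{lem:hyp} and \eqref{eq:real} give
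\[
\exp(t)\|v\|_{y'}\gg\Lambda\, d(P).
\]
But $\exp(t)v$ is the real part of the class of $Y'$ modulo $T$. Since $y'$ lies in $T\otimes\CC$, its norm is $O(d(P))$. This is a contradiction when $\Lambda$ is large. Finally, once $t$ is fixed, one value of $L$ serves for all $P$ and $s$.
\end{proof}

\subsection{Reducing the dimension}

\begin{proposition}\label{prop:descent}
There is an algorithm that takes a free orbit closure $\cN$ and returns finitely many orbit closures of smaller dimension whose union contains $\cN\cap\cP$.
\end{proposition}

\begin{proof}
Using Proposition~\ref{prop:cells}, enumerate the pairs $(\cY,L)$, where $L$ is a positive integer and $\cY$ is a finite, possibly empty, union of orbit closures of dimension less than $\dim\cN$. Define $d_L$ in the same way as $d$, but allow only those $P+\xi$ that can be made Delaunay by at most $L$ moves. This is a computable semialgebraic function, and $d\le d_L\le1$.

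We accept $(\cY,L)$ if, for every cell of $\cN$, with subspace $T$, and every $P\in\cK$ in that cell, at least one of the following holds.
\begin{enumerate}
\item[(a)] For every test subspace $U$ there is an $L$-chain from $P$ to some $P'\in\cK$ at which $U$ is not bounded.
\item[(b)] There is an $L$-chain from $P$ to some $P'\in\cK$ with $d_L(P')\ge2d_L(P)$.
\end{enumerate}
This is a first-order statement, so it can be decided. We return the first $\cY$ that is accepted.

\emph{An accepted $\cY$ contains $\cN\cap\cP$.} Suppose that $Y\in\cN\cap\cP$ is not in $\cY$, and take the branch $T$ of Lemma~\ref{lem:constraint}. For this branch, (a) fails at every presentation in $\cK$ of a surface in the orbit of $Y$. Such presentations exist, and $d_L$ is positive on them because $\cY$ is closed and invariant. Applying (b) repeatedly makes $d_L$ exceed $1$, which is impossible.

\emph{Some pair is accepted.} Let $\cY$ be the image of $Z(\cN)$, which occurs in the enumeration by Lemma~\ref{lem:proper}. Take $\delta$ from Lemma~\ref{lem:escape}. After shrinking $\delta$, compactness gives $d_L(P)=d(P)$ whenever $d(P)<\delta$ and $L$ is large. So (b) holds at all these $P$ for all large $L$.

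We claim that for large $L$, (a) holds whenever $d(P)\ge\delta$. Otherwise there are $L_n\to\infty$ and presentations $P_n$ with $d(P_n)\ge\delta$, carrying test subspaces $U_n$ that are bounded at the end of every $L_n$-chain into $\cK$. Pass to a subsequence in one cell, with $P_n\to P$ and $U_n\to U$. Let $P_n$ and $P$ present $Y_n$ and $Y$. If $AY$ is thick, then for large $n$ so is $AY_n$, and its Delaunay presentations are reached by $L_n$-chains. In the limit, $U$ is bounded at a Delaunay presentation of $AY$. Hence $Y\in\cY$ and $d(P_n)\to0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:table}}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
We proceed in three steps.
\begin{enumerate}
\item Start with the list of connected components of $\cH$. These are the leaves with $V=H$.
\item While the list contains a free orbit closure, replace it by the orbit closures that Proposition~\ref{prop:descent} returns for it.
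\item Consider each cell of each remaining orbit closure. Its subspace $T\subset\RR^{E+1}$ does not contain $e=(0,\dots,0,1)$, so it satisfies an equation $z=\ell(x)$ with real algebraic coefficients. Output the type of the cell, its projection $D$ to $\CC^E$, and $\ell$.
\end{enumerate}
Step (2) ends because each replacement lowers the dimension. The union of the list contains $\cP$ at all times, so every periodic point outside $\Sigma$ on a surface that is not a torus cover is designated by some formula. Conversely, each designated point gives a member of an orbit closure that is not free, so it is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the list of Theorem~\ref{thm:table}; the time taken is a computable function of $g$. By Proposition~\ref{prop:reduce}, find $A\in G$ and a Delaunay triangulation of $A(X,\omega)$. Decide which formulas apply and evaluate them. The number of arithmetic operations and sign tests needed for this is bounded in terms of $g$, as is the degree of the field extension in which they take place. Periodic points are preserved by the affine map to $A(X,\omega)$. So it remains to carry the points back to the input triangles, again by Proposition~\ref{prop:reduce}, and to add $\Sigma$.
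\end{proof}

\section{Two results on Delaunay triangulations}\label{sec:delaunay}

\subsection{Enumerating orbit closures}

The use of algebraicity on sectors near the boundary in the next proof is in the spirit of Dozier \cite{Doz}.

\begin{proposition}\label{prop:cells}
A leaf has finitely many cells if and only if it is the leaf of an orbit closure. There is an algorithm that enumerates all orbit closures in $\cH$.
\end{proposition}

\begin{proof}
Suppose that a leaf has finitely many cells. Its image is then closed and invariant, and is locally a finite union of the subspaces $V\otimes\CC$. By Theorem~\ref{thm:known}(1) it is a finite union of orbit closures. One of them has some $V$ as a branch, and so has the given leaf as its leaf.

Conversely, let $\cN$ be an orbit closure. A semialgebraic set has finitely many components, so we must show that the branches of $\cN$ give only finitely many subspaces of $\RR^{E+1}$ in Delaunay presentations. Suppose that presentations of $Y_j=(X_j,\omega_j,p_j)$ give pairwise distinct subspaces. We pass to subsequences freely, and assume that the pointed curves $(X_j,\Sigma_j\cup\{p_j\})$ converge to a stable curve.

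Curves near the limit are obtained from a compact family of bordered surfaces by gluing in annuli $\{|t_i|/r\le|w|\le r\}$, one for each node. Restricting each $t_i$ to a closed half-disc minus the origin gives a simply connected sector, and we may assume that all $X_j$ lie in one sector. Over it we trivialize $H$ by parallel transport. The leaf of $\cN$ is the normalization of an algebraic variety. Its part over the sector is subanalytic in a projective compactification, and so has finitely many components. Hence the branches take only finitely many values in this trivialization.

It remains to show that the edges of our presentations, and the paths from the chosen corners to $p_j$, have bounded homology classes in this trivialization. There are then only finitely many embeddings $H\to\RR^{E+1}$, which is a contradiction. Each Delaunay edge is homotopic to two radii of an empty disc, and these are shortest paths. By \cite{LOSS}, a shortest path crosses a Delaunay triangulation a bounded number of times. So the path to $p_j$ differs from a shortest path by a bounded sum of edges.

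Since the $\arg t_i$ are bounded, a basis of $H$ is represented by closed forms that vanish near the marked points, are uniformly bounded on the bordered pieces, and equal $b\,d\arg w+d\chi$ on each annulus, with $b$ and $\chi$ uniformly bounded. It suffices to bound their integrals over shortest paths.

On each bordered piece, suitable multiples of $\omega_j$ converge to a nonzero differential whose zeros are at marked points \cite{BCGGM}. The same holds on a slightly larger piece. In the rescaled metric this larger piece has bounded diameter, so a shortest path has bounded total length in it. This bounds the integral over it, as well as the number of times that the path passes from a bordered piece deep into an annulus. We are left to bound the change of $\arg w$ along a shortest segment in an annulus.

There $\omega_j$ has no zeros, so it is a constant multiple of $w^k\exp(h)\,dw/w$ with $h$ holomorphic. By the convergence at the two ends and the Laurent expansion of $h$, we can take $h=O(|w|+|t_i/w|)$. After shrinking $r$ we have $|h|<1$.

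If $k=0$, the annulus lies in a flat cylinder whose angular coordinate differs from $\arg w$ by a bounded amount, and a shortest segment makes at most half a turn. Suppose that $k\ne0$. Along a straight segment, $\arg(w'/w)+k\arg w+\Im h$ is a constant $\varphi$. Thus the derivative of $\arg w$ has the sign of $\sin(\varphi-k\arg w-\Im h)$. It follows that $\arg w$ cannot increase through a value with $\varphi-k\arg w\equiv-\pi/2$, nor decrease through one with $\varphi-k\arg w\equiv\pi/2\pmod{2\pi}$. It therefore changes by at most $2\pi$. This proves the first assertion.

The cells of a leaf are closed and locally finite in it, and any two Delaunay presentations of a surface are joined by moves through Delaunay presentations. Hence all cells of a leaf can be found from any one of them, by repeatedly adding the cells that meet the image of a known cell under a move. Each such step is computable, and the search stops exactly when there are finitely many cells. By Theorem~\ref{thm:known}(2), running these searches in parallel for all real algebraic $V$ enumerates the orbit closures.
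\end{proof}

\subsection{Finding a Delaunay triangulation in the orbit}

The flip algorithm can take exponentially many steps. We avoid it by following long trajectories in compressed form, a technique due to Agol, Hass and Thurston \cite{AHT} and Erickson and Nayyeri \cite{EN}. A trajectory that hits a zero is continued as the limit of the trajectories on its right.

\begin{lemma}\label{lem:shoot}
Suppose that we are given, over a real number field, a triangulated translation surface, a starting point, a nonhorizontal velocity, a time bound, and a finite set $J$ of horizontal segments with disjoint interiors, each contained in a triangle. In time polynomial in the size of these data, one can compute the position of the trajectory at the time bound, and its first meeting with $J$ at a positive time up to that bound, if there is one.
\end{lemma}

\begin{proof}
The flow induces an exchange of $k$ intervals on the union of $J$ and the edges transverse to it, where $k$ is polynomially bounded. Arrange that $J$ is a union of these intervals and that the first point of the trajectory on them is the left endpoint $0$. A segment shorter than half the least altitude of a triangle crosses edges only around one vertex. So we need at most $M$ iterates, with $\log M$ polynomially bounded.

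Their itinerary is determined by the signs of integer combinations of the interval lengths, with coefficients $O(M)$. Replace the powers of $\theta$ in the basis of the field by rational approximations. This is a $\QQ$-linear map, and by Liouville's inequality polynomially many digits suffice for it to preserve all these signs. To find the itinerary we may thus assume that the lengths are positive integers.

Now apply Rauzy induction. Compare the last interval of the domain with the last interval of the range, and cut the shorter one (the loser) off the longer one (the winner). Each interval carries the word describing its itinerary, and a step concatenates two words. If the two intervals coincide or have equal length, the number of intervals drops. We end with one interval, whose word is a period of the itinerary of $0$.

Call a maximal sequence of steps with the same winner a \emph{run}. Its losers recur cyclically, so it can be carried out by one division and $O(k)$ further steps. We claim that $k+1$ consecutive runs, without a drop in the number of intervals, multiply the product of the lengths by at most $3/4$. If not, each interval keeps more than $3/4$ of its initial length. Each run after the first begins by subtracting the previous winner from the new one. So the initial length of each winner is more than three times that of the previous winner. This gives $k+1$ distinct intervals, which is impossible.

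There are therefore polynomially many runs, and the itinerary is described by polynomially many concatenations and powers. From this description we compute recursively how often each letter occurs in any prefix. These counts determine the position and the holonomy of the original trajectory after that prefix, and hence the elapsed time. Binary search answers both questions.
\end{proof}

\begin{proposition}\label{prop:reduce}
Given $(X,\omega)$ of genus $g$ and size $N$, one can compute $A\in G$ and a Delaunay triangulation of $A(X,\omega)$ in time $C(g)N^{O(1)}$, with $C$ computable. A point given in this triangulation with $N'$ bits can be located in the input triangulation in time $C(g)(N+N')^{O(1)}$.
\end{proposition}

\begin{proof}
Adjoining a square root, rescale to area one. Put $\rho=\rho(\kappa/12)$. A \emph{prong} is a horizontal segment that starts at a zero. First apply a diagonal matrix of determinant one that stretches horizontally so much that prongs of length $2\rho$ have disjoint interiors and lie in the triangles at their initial corners. All later matrices preserve and expand the horizontal direction. Thus Lemma~\ref{lem:shoot} applies to these prongs on every surface $Y$ that we meet.

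We can estimate the systole of such a $Y$. Let $\lambda(Y)$ be the least $\lambda\in\{1,\frac12,\frac14,\dots\}$ such that some upward separatrix meets a prong of length $\lambda$ within time $\lambda$, and put $\lambda(Y)=1$ if there is none. Such a meeting implies that $\sys(Y)\le2\lambda$. Conversely, a saddle connection of least $\ell^1$-length spans a rectangle, possibly degenerate, with no other zeros. So there is a meeting whenever $1\ge\lambda>\sqrt2\sys(Y)$. Hence
\[
\tfrac12\min(1,\sys(Y))\le\lambda(Y)\le3\min(1,\sys(Y)).
\]

Fix an integer $Q\ge24/\kappa$. Replace $Y$ by the surface with the largest $\lambda$ among the surfaces $g_{\log Q}u_sY$, where $s\in Q^{-2}\ZZ\cap[0,1]$. Rounding a real $s$ to this set changes lengths by a factor of at most $2$. By Lemma~\ref{lem:MW}, the new systole is therefore at least
\[
\frac{\kappa}{12}\min(1,Q\sys(Y))\ge\min\Bigl(\frac\kappa{12},\,2\sys(Y)\Bigr).
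\]
After $C(g)N^{O(1)}$ repetitions the systole is at least $\kappa/12$. Each repetition adds $O(\log Q)$ bits to the entries of the matrix. Let $Y=A(X,\omega)$ be the result.

Every vertical segment of length $2\rho$ on $Y$ meets a prong of length $2\rho$. Indeed, the largest square about its midpoint with no zero in its interior has half-side at most $\rho$, and has a zero on its boundary. Follow the vertical rays from the zeros and from the tips of the prongs until they meet a prong. These segments and the prongs cut $Y$ into $O(g)$ rectangles, with sides bounded in terms of $g$.

Two transverse segments shorter than half the systole cross at most once. So a segment of length at most $2\rho$ crosses the sides of the rectangles a computably bounded number of times. By unfolding boundedly many rectangles, we list all saddle connections of length at most $2\rho$ and select a Delaunay triangulation from them.

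In the same way, a point of a Delaunay triangle can be located in a rectangle. It is then the endpoint of a known vertical segment that starts on a prong, and Lemma~\ref{lem:shoot} locates it in the input triangulation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{Api} P. Apisa, \emph{$\GL_2\RR$-invariant measures in marked strata: generic marked points, Earle--Kra for strata, and illumination}, Geom. Topol. 24 (2020).

\bibitem{ASZ} P. Apisa, R. M. Saavedra and C. Zhang, \emph{Periodic points on the regular and double $n$-gon surfaces}, arXiv:2011.02668.

\bibitem{AW} P. Apisa and A. Wright, \emph{Marked points on translation surfaces}, Geom. Topol. 25 (2021).

\bibitem{AG} A. Avila and S. Gou\"ezel, \emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. 178 (2013).

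\bibitem{Bai} M. Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. 11 (2007).

\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem{BU} G. Baldi and D. Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{Vee} M. Bell, V. Delecroix and S. Schleimer, \texttt{veerer}, software package.

\bibitem{BS} A. I. Bobenko and B. A. Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. 38 (2007).

\bibitem{Bow} J. P. Bowman, \emph{Teichm\"uller geodesics, Delaunay triangulations, and Veech groups}, Ramanujan Math. Soc. Lect. Notes 10, 113--129.

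\bibitem{CEFL} Z. Chowdhury, S. Everett, S. Freedman and D. Lee, \emph{Computing periodic points on Veech surfaces}, arXiv:2112.02698.

\bibitem{Doz} B. Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. 33 (2023).

\bibitem{Dub} L. Dubois, \emph{Computing the intrinsic Delaunay triangulation of a closed polyhedral surface}, arXiv:2601.03954.

\bibitem{EN} J. Erickson and A. Nayyeri, \emph{Tracing compressed curves in triangulated surfaces}, Discrete Comput. Geom. 49 (2013).

\bibitem{EFW} A. Eskin, S. Filip and A. Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018).

\bibitem{EM} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\RR)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018).

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\RR)$ action on moduli space}, Ann. of Math. 182 (2015).

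\bibitem{Fil1} S. Filip, \emph{Semisimplicity and rigidity of the Kontsevich--Zorich cocycle}, Invent. Math. 205 (2016).

\bibitem{Fil2} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).

\bibitem{For} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).

\bibitem{Fre} S. Freedman, \emph{Periodic points of Prym eigenforms}, arXiv:2210.13503.

\bibitem{GHS} E. Gutkin, P. Hubert and T. Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{LOSS} M. L\"offler, T. Ophelders, F. Staals and R. I. Silveira, \emph{Shortest paths in portalgons}, SoCG 2023, arXiv:2303.08937.

\bibitem{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

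\bibitem{MaW} C. Matheus and A. Wright, \emph{Hodge--Teichm\"uller planes and finiteness results for Teichm\"uller curves}, Duke Math. J. 164 (2015).

\bibitem{MiW} Y. Minsky and B. Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. 552 (2002).

\bibitem{Mol} M. M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).

\bibitem{Wri} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014).

\end{thebibliography}

\end{document}
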